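\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title{An elementary proof of the sharp Gaussian Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ammari's sharp inequality
$$\prod_{i=1}^I \gamma_{\Sigma_i}(K_i)^{w_i}\le C_{\mathrm{sharp}}\,\gamma_\Gamma\Big(\sum_{i=1}^I\lambda_iK_i\Big)$$
for any number of centered convex sets, with arbitrary weights and covariances. The proof uses no Gaussian saturation theorem and no central limit theorem. It combines the second derivative test at a finite-dimensional maximum with Jensen's inequality and an elementary determinant estimate. The same argument covers measurable sets with arbitrary barycenters whose weighted sum is convex.
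\end{abstract}

\maketitle

\section{Introduction}

By the Brunn-Minkowski inequality, the $n$-th root of the volume is concave under Minkowski combinations of convex bodies in $\R^n$. Gardner and Zvavitch \cite{GZ} asked whether the standard Gaussian measure behaves in the same way, that is, whether
\begin{equation}\label{GZ}
\gamma_n((1-t)K+tL)^{1/n}\ge(1-t)\gamma_n(K)^{1/n}+t\gamma_n(L)^{1/n}\quad\forall t\in[0,1]
\end{equation}
for convex sets containing the origin. Nayar and Tkocz \cite{NaTk} showed that this assumption is too weak. Following work of Kolesnikov and Livshyts \cite{KL}, Eskenazis and Moschidis \cite{EM} proved \eqref{GZ} for symmetric convex sets, and Han and Zhu \cite{HZ} found a version with barycentric corrections for any two convex sets of positive measure.

\medskip
More can be said if each set is measured with its own Gaussian. Milman, Nakamura and Tsuji \cite{MNT2} obtained a sharp inequality of this kind for two sets, which contains both the symmetric case of \eqref{GZ} and the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. Independently, Ammari \cite{Ammari} obtained it for any number of sets.

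\medskip
These two proofs, the only ones we know of, have the same two stages. The first is the Gaussian Forward-Reverse Brascamp-Lieb theorem \cite[Theorem 1.10]{MNT1}, which reduces the problem to Gaussian functions. That theorem is proved, following \cite{NT}, through regularized classes of log-concave functions, self-convolution, the central limit theorem and several approximation steps. The second stage is an optimization over matrices. In \cite{Ammari} it is solved by induction on the dimension, with a study of the critical points and of three possible behaviors of a maximizing sequence.

\medskip
In this note we replace both stages by direct arguments. Besides calculus, linear algebra and basic convexity, we need only two textbook facts about log-concavity, stated as (F1) and (F2) in Section \ref{Sec_Proof}.

\subsection{Gaussian inequalities and barycenters}

Let $\gamma_\Sigma$ be the centered Gaussian probability measure with covariance $\Sigma\in\Sym_{>0}(n)$, and let $B_2^n$ be the closed unit ball. For a symmetric matrix $S$ and a linear subspace $E\subset\R^n$, let $S_E$ be the restriction to $E$ of the quadratic form of $S$. Its determinant is computed in an orthonormal basis of $E$, and equals $1$ if $E=\{0\}$.

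Throughout, $I\ge2$, and $(\lambda_i)_{1\le i\le I}$, $(w_i)_{1\le i\le I}$ are positive weights with $\sum_i\lambda_i=\sum_iw_i=1$. Sums and products over $i$ run from $1$ to $I$. Given $\Gamma,\Sigma_1,\dots,\Sigma_I\in\Sym_{>0}(n)$, set
$$C_{\mathrm{sharp}}=\max_{E\text{ linear subspace of }\R^n}\ \prod_{i}\Big(\frac{w_i}{\lambda_i}\Big)^{w_i\dim E}\bigg[\frac{\det\Gamma_E}{\prod_{i}(\det(\Sigma_i)_E)^{w_i}}\bigg]^{1/2}.$$
The result we reprove is \cite[Theorem 1.1]{Ammari}, where $w_i$ is written $\tilde\lambda_i$. The case $I=2$ is also \cite[Theorem 1.1]{MNT2}.

\begin{theorem}\label{Main}
If $K_1,\dots,K_I\subset\R^n$ are convex and $\int_{K_i}x\,d\gamma_{\Sigma_i}(x)=0$ for every $i$, then
$$\prod_{i}\gamma_{\Sigma_i}(K_i)^{w_i}\le C_{\mathrm{sharp}}\,\gamma_\Gamma\Big(\sum_{i}\lambda_iK_i\Big).$$
\end{theorem}

\begin{remark}
We recall from \cite{Ammari,MNT2} why the constant cannot be lowered. For a subspace $E$, take $K_i=\varepsilon\frac{w_i}{\lambda_i}(B_2^n\cap E)+E^\perp$. The marginal of $\gamma_\Sigma$ on $E$ has density $\det(2\pi\Sigma_E)^{-1/2}$ at the origin. Hence, as $\varepsilon\to0$, the ratio $\prod_i\gamma_{\Sigma_i}(K_i)^{w_i}/\gamma_\Gamma(\sum_i\lambda_iK_i)$ tends to the term of the maximum indexed by $E$.
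\end{remark}

Our argument lets the barycenters move, so it gives the following statement with no further work.

\begin{theorem}\label{General}
Let $K_1,\dots,K_I\subset\R^n$ be measurable sets of positive measure, and let $K\supset\sum_i\lambda_iK_i$ be convex. Set $a_i=\gamma_{\Sigma_i}(K_i)^{-1}\int_{K_i}x\,d\gamma_{\Sigma_i}(x)$ and $a=\sum_i\lambda_ia_i$. Then
\begin{equation}\label{General_Ineq}
\prod_{i}\Big(e^{\frac12\langle\Sigma_i^{-1}a_i,a_i\rangle}\gamma_{\Sigma_i}(K_i)\Big)^{w_i}\le C_{\mathrm{sharp}}\,e^{\frac12\langle\Gamma^{-1}a,a\rangle}\gamma_\Gamma(K).
\end{equation}
\end{theorem}

Theorem \ref{Main} is trivial if some $K_i$ is a null set. Otherwise it is the case $a_i=0$, $K=\sum_i\lambda_iK_i$ of Theorem \ref{General}.

\medskip
The idea is as follows. We tilt each restricted Gaussian so that it has a prescribed barycenter, and we choose the barycenters that are least favorable to the inequality. We then add $tA_i^{-1}$ to the inverse covariance of the $i$-th Gaussian, where $A_i$ is the covariance of the tilted measure. To first order, this lowers the logarithm of every integral by the same amount $nt/2$, so the balance between the two sides is kept. By the second derivative test, the constant does not increase. After many such steps the Gaussians are so concentrated that the inequality is evident.

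\medskip
Several ingredients are borrowed. Adding the inverse covariance to the quadratic part of a potential is the rule behind Eldan's stochastic localization \cite{Eldan}; here the barycenter is selected by maximization instead of moving at random. Second-order conditions at an extremum drive the heat flow proofs of Gaussian Brunn-Minkowski inequalities by Borell \cite{BorellE} and Barthe and Huet \cite{BH}. The function $H_K$ below is, up to sign and a quadratic term, the classical Cram\'er transform. The rescaling to $\lambda=w$ and the matrix constraint \eqref{Constraint} both appear in \cite{Ammari}. Our contribution is the iteration that combines these ingredients, together with the short proof of Lemma \ref{Det_Lemma}. We do not revisit the equality cases studied in \cite{Ammari}.

\subsection{Structure of the paper}

Section \ref{Sec_Proof} contains three lemmas and the iteration, which prove Theorems \ref{Main} and \ref{General} together. In Section \ref{Sec_Dim} we read off the dimensional inequality with barycenters of \cite[Theorem 1.5]{Ammari}.

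\section{Proof of Theorems \ref{Main} and \ref{General}}\label{Sec_Proof}

We use the following two classical facts.
\begin{itemize}
\item[(F1)] The convolution of two integrable log-concave functions is log-concave (Pr\'ekopa \cite{Prekopa}).
\item[(F2)] There is an absolute constant $\kappa$ such that $\E\langle u,Y\rangle^4\le\kappa\,(\E\langle u,Y\rangle^2)^2$ for every $u\in\R^n$ and every random vector $Y$ with a log-concave density (a consequence of Borell's lemma \cite{Borell}, see \cite[Theorem 2.4.6]{BGVV}).
\end{itemize}

\subsection{A determinant inequality}

For a tuple $\bP=(P_0,P_1,\dots,P_I)$ of positive definite matrices and a linear subspace $F\subset\R^n$, define
$$R_F(\bP)=\frac{\det(P_0)_F}{\prod_i(\det(P_i)_F)^{w_i}},\qquad M(\bP)=\max_FR_F(\bP).$$
Since $\sum_iw_i=1$, the ratio $R_F$ may be computed from the Gram matrices of the forms $P_0,\dots,P_I$ in any one basis of $F$. For the same reason, $M(c\bP)=M(\bP)$ for $c>0$.

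\begin{lemma}\label{Det_Lemma}
Let $\bB=(B_0,B_1,\dots,B_I)$ be symmetric matrices such that
\begin{equation}\label{Constraint}
0\le\Big\langle B_0\sum_iw_ix_i,\sum_iw_ix_i\Big\rangle\le\sum_iw_i\langle B_ix_i,x_i\rangle\quad\forall x_1,\dots,x_I\in\R^n.
\end{equation}
Then $M(\bP+\bB)\le M(\bP)$.
\end{lemma}

\begin{proof}
By \eqref{Constraint}, all of $B_0,\dots,B_I$ are positive semi-definite. As $R_{\{0\}}=1$, it suffices to bound $R_F(\bP+\bB)$ when $m=\dim F\ge1$. Choose a basis $e_1,\dots,e_m$ of $F$ that is orthonormal for $P_0$ and orthogonal for $B_0$, ordered so that $\beta_k=\langle B_0e_k,e_k\rangle$ is non-decreasing. Let $F_k=\mathrm{span}(e_1,\dots,e_k)$ and $F_0=\{0\}$. For $S\ge0$, put
$$d_k(S)=\inf\{\langle Sy,y\rangle:\ y\in e_k+F_{k-1}\}.$$
By Gram-Schmidt, the Gram determinant of $e_1,\dots,e_k$ for a form $S>0$ is $d_1(S)\cdots d_k(S)$. Thus, with $p_k=\prod_id_k(P_i)^{w_i}$,
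\begin{equation}\label{Pivots}
R_{F_k}(\bP)=\frac1{p_1\cdots p_k},\qquad R_F(\bP+\bB)=\prod_{k=1}^m\frac{1+\beta_k}{\prod_id_k(P_i+B_i)^{w_i}}.
\end{equation}

Apply \eqref{Constraint} to $x_i=c_iy_i$, with $c_i\in\R$ and $y_i\in e_k+F_{k-1}$. Since $B_0$ is diagonal in our basis, taking the infimum over the $y_i$ gives
$$\beta_k\Big(\sum_iw_ic_i\Big)^2\le\sum_iw_ic_i^2\,d_k(B_i).$$
If $\beta_k>0$, this forces every $d_k(B_i)$ to be positive, and the choice $c_i=1/d_k(B_i)$ bounds $\beta_k$ by the weighted harmonic mean of these numbers. Hence $\beta_k\le\prod_id_k(B_i)^{w_i}$, which also holds if $\beta_k=0$.

Being an infimum of linear functions, $d_k$ is superadditive (this is Bergstr\"om's inequality). Set $\tau_k=1/(1+\beta_k)$. H\"older's inequality and then the arithmetic-geometric mean inequality yield
$$\prod_id_k(P_i+B_i)^{w_i}\ge\prod_i\big(d_k(P_i)+d_k(B_i)\big)^{w_i}\ge p_k+\beta_k\ge(1+\beta_k)\,p_k^{\tau_k}.$$
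With $\tau_0=1$ and $\tau_{m+1}=0$, the numbers $\tau_k-\tau_{k+1}$, $0\le k\le m$, are non-negative and sum to $1$. Therefore, by \eqref{Pivots},
\[
R_F(\bP+\bB)\le\prod_{k=1}^mp_k^{-\tau_k}=\prod_{k=0}^mR_{F_k}(\bP)^{\tau_k-\tau_{k+1}}\le M(\bP).\qedhere
\]
\end{proof}

\subsection{Gaussian integrals with a prescribed barycenter}

In this subsection, $K\subset\R^n$ is any bounded measurable set of positive measure and $P\in\Sym_{>0}(n)$. For $b\in\R^n$, define
\begin{equation}\label{Def_H}
H_K(P,b)=\inf_{\theta\in\R^n}\log\int_{K-b}e^{\langle\theta,y\rangle-\frac12\langle Py,y\rangle}\,dy\ \in[-\infty,+\infty).
\end{equation}
We have
\begin{align}
H_K(P,b)&\le\tfrac12\log\det(2\pi P^{-1})&&\text{for all }b,\label{Upper}\\
H_K(P,b)&\ge\tfrac12\log\det(2\pi P^{-1})+\log\gamma_{P^{-1}}(\delta B_2^n)&&\text{if }\delta>0\text{ and }b+\delta B_2^n\subset K.\label{Lower}
\end{align}
For \eqref{Upper}, take $\theta=0$ and integrate over all of $\R^n$. For \eqref{Lower}, integrate only over $\delta B_2^n$, where by symmetry $e^{\langle\theta,y\rangle}$ may be replaced by $\cosh\langle\theta,y\rangle\ge1$.

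Substituting $y=x-b$ and $\theta=\xi-Pb$ gives a second expression,
\begin{equation}\label{Legendre}
H_K(P,b)=\tfrac12\langle Pb,b\rangle+\inf_{\xi\in\R^n}\big(\Lambda(\xi)-\langle\xi,b\rangle\big),\qquad\Lambda(\xi)=\log\int_Ke^{\langle\xi,x\rangle-\frac12\langle Px,x\rangle}\,dx.
\end{equation}
Let $\mu_\xi$ be the probability measure on $K$ with density proportional to the last integrand. The function $\Lambda$ is smooth, $\nabla\Lambda(\xi)$ is the mean of $\mu_\xi$, and $\nabla^2\Lambda(\xi)>0$ is its covariance. So $\xi$ attains the infimum in \eqref{Legendre} exactly when $\mu_\xi$ has mean $b$. Testing $\xi=0$ shows that
\begin{equation}\label{Link}
H_K(P,b)\le\tfrac12\langle Pb,b\rangle+\log\gamma_{P^{-1}}(K)+\tfrac12\log\det(2\pi P^{-1}),
\end{equation}
with equality when $b$ is the $\gamma_{P^{-1}}$-barycenter of $K$.

The next two lemmas describe how $H_K$ depends on $b$ and on $P$.

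\begin{lemma}\label{Hessian_Lemma}
The function $H_K(P,\cdot)$ is upper semicontinuous, and equals $-\infty$ outside the closed convex hull of $K$. If $H_K(P,b)$ is finite, then exactly one $\mu_\xi$ has mean $b$. In that case $H_K(P,\cdot)$ is finite and smooth near $b$, and
$$-\nabla_b^2H_K(P,b)=A^{-1}-P,\quad\text{where }A=\mathrm{Cov}(\mu_\xi).$$
If moreover $K$ is convex, then $A^{-1}-P\ge0$.
\end{lemma}

\begin{proof}
By \eqref{Legendre}, $H_K(P,\cdot)$ is an infimum of continuous functions, hence upper semicontinuous. For $u\ne0$ and $s\to+\infty$, the quantity
$$\Lambda(su)-\langle su,b\rangle=\log\int_Ke^{s\langle u,x-b\rangle-\frac12\langle Px,x\rangle}\,dx$$
tends to $-\infty$ if $\{x\in K:\langle u,x-b\rangle>0\}$ is a null set, and to $+\infty$ otherwise. If $b$ is outside the closed convex hull of $K$, the first case occurs for some $u$.

If $H_K(P,b)$ is finite, the first case never occurs. The strictly convex function $\Lambda-\langle\cdot,b\rangle$ then tends to $+\infty$ along every ray from the origin, so it has a unique minimizer $\xi(b)$. By the inverse function theorem, the equation $\nabla\Lambda(\xi)=b'$ has a smooth solution $\xi(b')$ for $b'$ near $b$, with differential $A^{-1}$ at $b$. By \eqref{Legendre}, $H_K(P,\cdot)$ is therefore smooth near $b$, with gradient $Pb'-\xi(b')$ at $b'$. Differentiating once more gives the Hessian.

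If $K$ is convex, then $z\mapsto\Lambda(Pz)-\frac12\langle Pz,z\rangle=\log\int_Ke^{-\frac12\langle P(x-z),x-z\rangle}dx$ is concave by (F1). Hence $PAP\le P$, that is, $A^{-1}\ge P$.
\end{proof}

\begin{lemma}\label{Step_Lemma}
Suppose that $H_K(P,b)$ is finite, and let $A$ be as in Lemma \ref{Hessian_Lemma}. For every $t>0$,
\begin{align*}
H_K(P+tA^{-1},b)&\ge H_K(P,b)-\tfrac{nt}2,\\
H_K(P+tA^{-1},b)&\le H_K(P,b)-\tfrac{nt}2+\kappa n^2t^2\quad\text{if $K$ is convex.}
\end{align*}
\end{lemma}

\begin{proof}
Let $X$ have the law $\mu_\xi$ with mean $b$, and put $Y=A^{-1/2}(X-b)$. Then $Y$ has mean zero and identity covariance. Writing $\theta=\xi-Pb+A^{-1/2}\eta$ in \eqref{Def_H}, we find
$$H_K(P+tA^{-1},b)-H_K(P,b)=\inf_{\eta\in\R^n}\log\E\,e^{\langle\eta,Y\rangle-\frac t2|Y|^2}.$$
By Jensen's inequality, the right-hand side is at least $-nt/2$. Taking $\eta=0$, and using $\log v\le v-1$ and $e^{-s}\le1-s+s^2$ for $s\ge0$, we see that it is at most $-nt/2+t^2\,\E|Y|^4$. If $K$ is convex, $Y$ has a log-concave density, so $\E|Y|^4\le n\sum_{j=1}^n\E Y_j^4\le\kappa n^2$ by (F2).
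\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{General}]
Replacing $(K_i,\Sigma_i,\lambda_i)$ by $\big(\frac{\lambda_i}{w_i}K_i,(\frac{\lambda_i}{w_i})^2\Sigma_i,w_i\big)$ changes neither $\sum_i\lambda_iK_i$ nor either side of \eqref{General_Ineq}. So we assume $\lambda=w$. We may also assume that the $K_i$ are bounded, because the Gaussian measure and barycenter of $K_i\cap rB_2^n$ converge to those of $K_i$ as $r\to+\infty$.

Let $L_i$ be the closed convex hull of $K_i$. The compact convex set $L=\sum_iw_iL_i$ lies in $\overline K$. Fix $\delta>0$ and put $K_0=L+\delta B_2^n$. For any tuple $\bP$ of positive definite matrices, define
\begin{equation}\label{Def_D}
D(\bP)=\sup_{b_1\in L_1,\dots,b_I\in L_I}\Big[\sum_iw_iH_{K_i}(P_i,b_i)-H_{K_0}(P_0,b_0)\Big],\quad\text{where }b_0=\sum_iw_ib_i.
\end{equation}
Since $b_0+\delta B_2^n\subset K_0$ and $R_{\R^n}\le M$, the bounds \eqref{Upper} and \eqref{Lower} give
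\begin{equation}\label{Crude}
D(\bP)\le\tfrac12\log M(\bP)-\log\gamma_{P_0^{-1}}(\delta B_2^n).
\end{equation}
Our goal is to remove the last term.

\medskip
\emph{Step 1: for every $\bP$ and $t>0$, there is a positive definite tuple $\bP'$ with}
\begin{equation}\label{One_Step}
P_0'\ge(1+t)P_0,\qquad M(\bP')\le M(\bP),\qquad D(\bP')\ge D(\bP)-\kappa n^2t^2.
\end{equation}
By \eqref{Lower} and Lemma \ref{Hessian_Lemma}, $H_{K_0}(P_0,\cdot)$ is finite and smooth near $L$. The bracket in \eqref{Def_D} is thus upper semicontinuous on a compact set, and attains its supremum at some $(b_1,\dots,b_I)$. This supremum is not $-\infty$, by the equality case of \eqref{Link}. Hence Lemma \ref{Hessian_Lemma} applies to $(K_i,P_i,b_i)$ for each $0\le i\le I$. Let $A_i$ be the covariance it provides, and set $B_i=A_i^{-1}-P_i$.

For $i\ge1$, the function $H_{K_i}(P_i,\cdot)$ is finite near $b_i$, so $b_i$ is interior to $L_i$. The Hessian of the bracket at the maximum is therefore negative semi-definite, and this is precisely the second inequality in \eqref{Constraint}. The first one, $B_0\ge0$, holds because $K_0$ is convex. Now set
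$$P_i'=P_i+tA_i^{-1}=(1+t)P_i+tB_i\qquad(0\le i\le I).$$
Then $P_0'\ge(1+t)P_0$. Lemma \ref{Det_Lemma} gives $M(\bP')\le M((1+t)\bP)=M(\bP)$. Finally, evaluate the bracket for $\bP'$ at the same points $b_i$ and apply Lemma \ref{Step_Lemma}, with the lower bound for $K_1,\dots,K_I$ and the upper bound for $K_0$. The terms $nt/2$ cancel since $\sum_iw_i=1$, and the last inequality in \eqref{One_Step} follows.

\medskip
\emph{Step 2: for every $\bP$, one has $D(\bP)\le\frac12\log M(\bP)$.}
Apply Step 1 successively $N$ times with $t=N^{-2/3}$, and apply \eqref{Crude} to the resulting tuple $\bP^{(N)}$. With $\Gamma_N=(P_0^{(N)})^{-1}$, we get
$$D(\bP)\le\tfrac12\log M(\bP)+\kappa n^2N^{-1/3}-\log\gamma_{\Gamma_N}(\delta B_2^n).$$
As $(1+t)^N\ge Nt=N^{1/3}$, we have $\Gamma_N\le N^{-1/3}P_0^{-1}$. So the last two terms tend to zero as $N\to+\infty$.

\medskip
\emph{Step 3: conclusion.}
Take $\bP=(\Gamma^{-1},\Sigma_1^{-1},\dots,\Sigma_I^{-1})$ and test \eqref{Def_D} at $b_i=a_i$, so that $b_0=a$. Use \eqref{Link}, which is an equality for $K_1,\dots,K_I$ and an upper bound for $K_0$. Step 2 then gives
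$$\prod_i\Big(e^{\frac12\langle\Sigma_i^{-1}a_i,a_i\rangle}\gamma_{\Sigma_i}(K_i)\Big)^{w_i}\le\bigg[\frac{M(\bP)\det\Gamma}{\prod_i(\det\Sigma_i)^{w_i}}\bigg]^{1/2}e^{\frac12\langle\Gamma^{-1}a,a\rangle}\gamma_\Gamma(L+\delta B_2^n).$$
Jacobi's identity for complementary minors reads $\det S\cdot\det(S^{-1})_F=\det S_{F^\perp}$ for $S>0$. It shows that the first factor on the right equals $C_{\mathrm{sharp}}$. As $\delta\downarrow0$, the last factor decreases to $\gamma_\Gamma(L)\le\gamma_\Gamma(\overline K)$. Since the boundary of a convex set is null, $\gamma_\Gamma(\overline K)=\gamma_\Gamma(K)$. This proves Theorem \ref{General}, and with it Theorem \ref{Main}.
\end{proof}

\section{From multiplicative to dimensional}\label{Sec_Dim}

The following inequality is \cite[Theorem 1.5]{Ammari}; for two convex sets it is due to Han and Zhu \cite{HZ}. Ammari derives it from the centered case by slicing in high dimension and applying the local central limit theorem. Since Theorem \ref{General} already includes barycenters, it only remains to optimize the exponents, as is done in \cite{Ammari,MNT2}.

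\begin{corollary}
Let $\Sigma\in\Sym_{>0}(n)$, and let $K_1,\dots,K_I\subset\R^n$ be measurable sets of positive measure such that $K=\sum_i\lambda_iK_i$ is convex. Let $a_i$ be the $\gamma_\Sigma$-barycenter of $K_i$ and $a=\sum_i\lambda_ia_i$. Then
$$e^{\langle\Sigma^{-1}a,a\rangle/2n}\gamma_\Sigma(K)^{1/n}\ge\sum_i\lambda_i\,e^{\langle\Sigma^{-1}a_i,a_i\rangle/2n}\gamma_\Sigma(K_i)^{1/n}.$$
\end{corollary}

\begin{proof}
Write the claim as $r\ge\sum_i\lambda_ir_i$, and apply Theorem \ref{General} with $\Gamma=\Sigma_i=\Sigma$ and $w_i=\lambda_ir_i/\sum_j\lambda_jr_j$. By the arithmetic-geometric mean inequality, $\prod_i(w_i/\lambda_i)^{w_i}\ge1$, so $C_{\mathrm{sharp}}=\prod_i(w_i/\lambda_i)^{nw_i}$. Taking $n$-th roots in \eqref{General_Ineq} gives $r\ge\prod_i(\lambda_ir_i/w_i)^{w_i}=\sum_i\lambda_ir_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ammari} B. Ammari, \emph{Sharp Gaussian Brunn-Minkowski inequalities}, arXiv:2611.22749 (2026).

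\bibitem{BH} F. Barthe and N. Huet, \emph{On Gaussian Brunn-Minkowski inequalities}, Studia Math. 191 (2009), 283--304.

\bibitem{Borell} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.

\bibitem{BorellE} C. Borell, \emph{The Ehrhard inequality}, C. R. Math. Acad. Sci. Paris 337 (2003), 663--666.

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou, \emph{Geometry of Isotropic Convex Bodies}, Math. Surveys Monogr. 196, Amer. Math. Soc., 2014.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004), 410--427.

\bibitem{Eldan} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.

\bibitem{EM} A. Eskenazis and G. Moschidis, \emph{The dimensional Brunn-Minkowski inequality in Gauss space}, J. Funct. Anal. 280 (2021), 108914.

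\bibitem{GZ} R. J. Gardner and A. Zvavitch, \emph{Gaussian Brunn-Minkowski inequalities}, Trans. Amer. Math. Soc. 362 (2010), 5333--5353.

\bibitem{HZ} B.-X. Han and Z.-N. Zhu, preprint, Corollary 1.6, as quoted in \cite[Section 1]{Ammari}.

\bibitem{KL} A. V. Kolesnikov and G. V. Livshyts, \emph{On the Gardner-Zvavitch conjecture: symmetry in inequalities of Brunn-Minkowski type}, Adv. Math. 384 (2021), 107689.

\bibitem{MNT1} E. Milman, S. Nakamura and H. Tsuji, \emph{The Gaussian conjugate Rogers-Shephard inequality}, arXiv:2602.07981 (2026).

\bibitem{MNT2} E. Milman, S. Nakamura and H. Tsuji, \emph{Gaussian inequalities with different covariance matrices -- the heterovariant Gaussian Brunn-Minkowski inequality}, arXiv:2610.13596 (2026).

\bibitem{NT} S. Nakamura and H. Tsuji, \emph{A generalized Legendre duality relation and Gaussian saturation}, arXiv:2409.13611 (2024).

\bibitem{NaTk} P. Nayar and T. Tkocz, \emph{A note on a Brunn-Minkowski inequality for the Gaussian measure}, Proc. Amer. Math. Soc. 141 (2013), 4027--4030.

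\bibitem{Prekopa} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\end{thebibliography}

\end{document}
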